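\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ADR}{\mathsf{AD}_{\mathbb{R}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\lip}{\leq_{\mathrm{Lip}}}

\title{Fra\"iss\'e's conjecture beyond the Borel orders}
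\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Laver's solution of Fra\"iss\'e's conjecture, the countable linear orders are well-quasi-ordered under embeddability. The classical counterexamples of size continuum depend on the axiom of choice.
We decide whether determinacy extends Laver's theorem to all linear orders on sets of reals.
It does not: $\ZF+\DC$ proves that there is an infinite antichain of such orders, and under $\AD$ there is one consisting of coanalytic orders.
On the other hand, under $\ADR$, arbitrary suborders of the lexicographic powers $2^\alpha$, $\alpha<\om_1$, are better-quasi-ordered.
Finally, we show that $\AD$ does not suffice for this, and that in the natural models of $\AD^+$ the statement is equivalent to $\ADR$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Laver \cite{La71} proved Fra\"iss\'e's conjecture that embeddability is a well-quasi-order (wqo) on the countable linear orders. Indeed, it is a better-quasi-order (bqo).
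With the axiom of choice this fails for suborders of $\R$, by work of Dushnik-Miller \cite{DM40} and Sierpi\'nski \cite{Si50}.
Louveau-Saint Raymond \cite{LSR90} therefore turned to Borel orders (see also \cite[Problem 12.1]{Mi}). Using hyperprojective determinacy, they showed that the Borel orders embeddable into the lexicographic power $\R^\om$ form a wqo.

Our concern is what lies beyond the Borel orders.
The Wadge order also has large antichains under choice, and the axiom of determinacy $\AD$ removes all of them.
Does determinacy do the same for linear orders? That is, does it make {\em all linear orders on sets of reals}, or at least all projective ones, into a wqo?
To our knowledge, this has been open.
The answer is negative. We call an order {\em coanalytic} if its field and its order relation are coanalytic.

\begin{theorem}[$\ZF+\DC$]\label{thm:antichain}
There are infinitely many linear orders on sets of reals, none of which embeds into another.
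If there is no $\om_1$-sequence of distinct reals, in particular under $\AD$, they can be taken to be coanalytic.
\end{theorem}

These coanalytic orders are sums of length $\om_1$, so they do not embed into $2^\alpha$ for any countable $\alpha$.
This suggests the following restriction.

\begin{definition}
A linear order $I$ has {\em countable dimension} if it embeds into the lexicographic power $\Q^\gamma$ for some $\gamma<\om_1$, or equivalently, into $2^\alpha$ for some $\alpha<\om_1$.
The least such $\gamma$ is denoted by $\dim I$.
\end{definition}

For a quasi-order $Q$, a {\em $Q$-labeled order} is a linear order $L$ with a map $\ell\colon L\to Q$.
An embedding of labeled orders is a strictly increasing map $\varphi$ such that $\ell(a)\leq\ell(\varphi(a))$ for all $a$.
Our second result has no definability assumption and no bound such as $\R^\om$.
It uses the axiom $\ADR$ of determinacy for games on reals.

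\begin{theorem}[$\ZF+\DC+\ADR$]\label{thm:bqo}
If $Q$ is a bqo, then the $Q$-labeled orders of countable dimension form a bqo under embeddability.
\end{theorem}

Borel orders have countable dimension \cite{HMS88}, so ``coanalytic'' cannot be improved to ``Borel'' in Theorem \ref{thm:antichain}.
In contrast with Wadge theory, the hypothesis of Theorem \ref{thm:bqo} cannot be weakened to $\AD$. For instance, the theorem fails in $L(\R)$.

\begin{theorem}[$\ZF+\DC+\AD$]\label{thm:LR}
If $V=L(S,\R)$ for a set $S$ of ordinals, then the suborders of the lexicographic power $\R^3$ do not form a wqo.
\end{theorem}

Together with a dichotomy of Woodin (Fact \ref{fact:woodin}), the last two theorems give an exact characterization.

\begin{cor}
Assume $\ZF+\DC+\AD^++V=L(\mathcal{P}(\R))$. The following are equivalent.
\begin{enumerate}
\item $\ADR$ holds.
\item The linear orders of countable dimension form a bqo.
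\item The suborders of $\R^3$ form a wqo.
\end{enumerate}
\end{cor}

Our arguments bear some resemblance to work of Kihara \cite{Ki19}.
He classified real-valued functions by viewing pairs of level sets as functions with values $0,1,\bot$, and locating these in the Wadge hierarchy. There, the separation property keeps the resulting structure semi-well-ordered.
Similar objects appear here in two places.
In Section \ref{sec:level}, we consider functions into $\om_1$ with coanalytic level sets. Here separation fails, and the inseparable pairs of level sets form a graph which order embeddings largely preserve.
In Section \ref{sec:lip}, we attach to a dense sum of linear orders a function whose values are its summands and $\bot$. We show that the Lipschitz degree of this function controls embeddability of homogeneous sums.

Several ingredients are borrowed.
Lemma \ref{lem:EMS} is the argument of van Engelen-Miller-Steel \cite{EMS87}, and games of this kind were applied to linear orders in \cite{LSR90}.
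Lemma \ref{lem:cut} is a relative of Louveau's dichotomies for Borel orders \cite{Lo89}.
Section \ref{sec:tame} follows the general plan of Nash-Williams \cite{NW65} and Laver \cite{La71}.

We note one limitation.
In $\ZFC$, if $L(\R)$ satisfies $\AD$, then Theorem \ref{thm:antichain} gives coanalytic orders which form an antichain for embeddings in $L(\R)$, and so for projective embeddings.
They do not form an antichain for embeddings constructed with choice.
We do not decide whether large cardinals make the projective orders a wqo under those.

\subsection{Conventions and notations}

We work in $\ZF+\DC$.
In Sections \ref{sec:lip} and \ref{sec:tame} we assume $\ADR$, and in Section \ref{sec:LR} we assume $\AD$.

Products and powers of linear orders are lexicographic, with the first coordinate the most significant.
We write $L\preceq M$ if $L$ embeds into $M$, and $\equiv$ for the equivalence relation of a quasi-order.
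A set is {\em nontrivial} if it has at least two points. Dense orders are understood to be nontrivial.
For subsets of a linear order, $K<K'$ means that every point of $K$ precedes every point of $K'$.

A {\em cube} is the set $[A]^\om$ of infinite subsets of an infinite $A\subseteq\om$. We identify it with a closed subset of $\om^\om$ via increasing enumerations.
Put $X^+=X\setminus\{\min X\}$.
An {\em array} is any function on a cube, and it is {\em simple} if it is locally constant. A simple array has only countably many values.
An array $F$ in a quasi-order is {\em bad} if $F(X)\not\leq F(X^+)$ for all $X$.
A {\em bqo} is a quasi-order with no bad simple array.
Every bqo is a wqo, and the downward closed subsets of a wqo are well-founded under inclusion.

\subsection{Consequences of determinacy}

\begin{fact}[$\ADR$]\label{fact:ADR}~
\begin{enumerate}
\item (Martin, Woodin; see \cite{Ma20}) Every game on reals of a fixed countable length is determined.
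\item Every relation on the reals can be uniformized.
\item (Prikry \cite{Pr76}) Every subset of a cube includes or is disjoint from a subcube.
\end{enumerate}
\end{fact}

We refer to (3) as the {\em Ramsey property}.
By the usual fusion argument, it implies that countably many subsets of a cube are simultaneously clopen relative to some subcube.

\begin{fact}[$\AD$; see \cite{Kan,Kec95}]\label{fact:AD}
There is no $\om_1$-sequence of distinct reals. In a Polish space, every set has the Baire property, and hence well-ordered unions of meager sets are meager.
\end{fact}

\begin{fact}[Woodin; see {\cite[Section 3]{CK11}}]\label{fact:woodin}
Assume $\AD^++V=L(\mathcal{P}(\R))$. Then either $\ADR$ holds, or $V=L(S,\R)$ for a set $S$ of ordinals.
\end{fact}

\begin{obs}\label{obs:beth}
Assume that there is no $\om_1$-sequence of distinct reals. If $W$ is an inner model of $\ZFC$, then $\beth_n^W$ is countable for each $n<\om$.
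\end{obs}

\begin{proof}
If $\xi$ is countable, then $\mathcal{P}(\xi)\cap W$ is well-orderable and injects into $\R$, so it is countable.
\end{proof}

\subsection{Bad arrays}

We need two standard tools of bqo theory. We include proofs, since choice is not available.
The first is Nash-Williams' minimal bad array lemma.

\begin{lemma}\label{lem:mba}
Let $\lhd$ be a well-founded transitive relation on a quasi-order $Q$ such that $p\lhd q$ implies $p\leq q$.
If $Q$ is not a bqo, then there is a bad simple array $F$ such that no bad simple array $G$ on a subcube satisfies $G(X)\lhd F(X)$ for all $X$.
\end{lemma}

\begin{proof}
We consider simple arrays $F$ on cubes $[A_F]^\om$ equipped with {\em stems}.
The stem $s_F(X)$ is a nonempty finite initial segment of $X$, and both $s_F$ and $F$ are constant on the sets beginning with $s_F(X)$.
Write $G\sqsubseteq F$ if $A_G\subseteq A_F$ and, for each $X\in[A_G]^\om$, either $G$ and $F$ have the same stem and value at $X$, or $s_G(X)$ is longer than $s_F(X)$ and $G(X)\lhd F(X)$.
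In the second case $X$ is {\em changed}.
If some $X$ is changed, write $G\sqsubset F$, and let $m(G,F)$ be the least value of $\max s_F(X)$ for changed $X$.
Note that
\begin{equation}\label{eq:m}
H\sqsubset G\sqsubseteq F\;\Longrightarrow\;H\sqsubset F\mbox{ and }m(H,F)\leq m(H,G).
\end{equation}

Let $G\sqsubset F$ be bad arrays, and $m=m(G,F)$.
We can add $A_F\cap[0,m]$ to $A_G$, by copying stems and values from $F$ at all $X\not\subseteq A_G$.
Indeed, if such an $X$ has the same $F$-stem $s$ as some $Y\subseteq A_G$, then $\max s<m$, so $Y$ is not changed.
The extension is bad, since $G(X)=F(X)\not\leq F(X^+)\geq G(X^+)$ for each new $X$.

Suppose that the lemma fails, so that every bad $F$ has a bad $G\sqsubset F$.
Choose bad arrays $F_0\sqsupset F_1\sqsupset\cdots$ such that $m_n=m(F_{n+1},F_n)$ is least possible and $A_{F_n}\cap[0,m_n]\subseteq A_{F_{n+1}}$.
By (\ref{eq:m}), $m_n\leq m_{n+1}$.
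The $F_n$-stem of a set changed in $F_{n+1}$ is never a stem again, so $m_n\to\infty$.
Thus $A=\bigcap_nA_{F_n}$, which contains every $m_n$, is infinite.
By well-foundedness, stems and values stabilize at each $X\in[A]^\om$.
The limit is a bad simple array $F$ with $F\sqsubseteq F_n$ for all $n$.
For a bad $G\sqsubset F$, (\ref{eq:m}) gives $m_n\leq m(G,F)$ for all $n$, a contradiction.
\end{proof}

\begin{lemma}[$\ADR$]\label{lem:simple}
Let $X\mapsto W_X$ be a simple array of wqo subsets of a quasi-order, and let $F$ be any array with $F(X)\in W_X$.
Then there is a simple array $F'$ on a subcube with $F'(X)\in W_X$ and $F'(X)\equiv F(X)$.
\end{lemma}

\begin{proof}
We claim that an ordinal-valued array $G$ which is invariant under finite changes is constant on a subcube.
The set of $X$ at which $G\upto[X]^\om$ attains its minimum meets every subcube, so it includes a subcube $[B]^\om$.
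If the claim fails, uniformization gives $b(X)\in[X]^\om$ with $G(b(X))>G(X)$ for all $X\in[B]^\om$.
By shrinking $B$, we may assume that $b$ is continuous.
Put $c_m(X)=b(X\cup(B\cap m))$.
As $m\to\infty$, the set $X\cup(B\cap m)$ tends to $B$ uniformly in $X$.
So we can choose $m_0,m_1,\dots$ successively such that the range of $c_{m_j}\circ\dots\circ c_{m_k}$ has diameter at most $2^{-k}$ whenever $j\leq k$.
Then $X_j=\lim_kc_{m_j}\circ\dots\circ c_{m_k}(B)$ exists, and $X_j=c_{m_j}(X_{j+1})$.
Hence $G(X_j)>G(X_{j+1})$ for all $j$, which is impossible.

Let $\rho(X)$ be the rank of $F(X)$ in $W_X$, and let $R(X)$ be the countable set of values of $\rho$ at the finite variants of $X$.
By the claim, the order type of $R(X)$ is a constant $\tau$ on a subcube.
Apply the claim successively to the $\xi$-th element of $R(X)$, for the countably many $\xi<\tau$, and take a pseudo-intersection.
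By invariance, $R$ is constant on the resulting subcube, so $\rho$ has countable range there.
Each rank of a wqo contains finitely many $\equiv$-classes. Thus the pair consisting of $W_X$ and the class of $F(X)$ in $W_X$ takes countably many values.
Make this pair locally constant on a subcube, and choose representatives.
\end{proof}

\section{The structure of level sets}\label{sec:level}

In this section we prove Theorem \ref{thm:antichain}.
In Sections \ref{sec:graph} and \ref{sec:shift}, we assume that there is no $\om_1$-sequence of distinct reals.

\subsection{The inseparability graph}\label{sec:graph}

Let $c$ be a partial function from a Polish space $Z$ onto a well-ordered set $I$.
As in \cite{Ki19}, we look at pairs of level sets.

\begin{definition}
The {\em inseparability graph} of $c$ has vertex set $I$. Distinct $v,w\in I$ are adjacent if no Borel set separates $\{c=v\}$ from $\{c=w\}$.
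\end{definition}

In other words, the $\{0,1,\bot\}$-valued function given by this pair is not Wadge reducible to any Borel set.

Fix a Borel map $\pi\colon\R\to Z$ which has a Borel right inverse $j_U\colon Z\to U$ for every rational open interval $U$.
Such a map is obtained from pairwise disjoint Cantor sets, one in each $U$.
The sets $A_v=\pi^{-1}\{c=v\}$ are pairwise disjoint and dense in $\R$.
We define
\[L(c)=\sum_{v\in I}A_v,\]
where each $A_v$ carries the usual order of $\R$.

\begin{lemma}\label{lem:rigid}
Let $\varphi$ embed $L(c)=\sum_{v\in I}A_v$ into $L(d)=\sum_{u\in J}B_u$.
Then there are $\chi\colon I\to\om$ and $\eta\colon I\to J$ such that each $B_{\eta(v)}$ meets the range of $\varphi$, and on each fiber of $\chi$ the map $\eta$ is an injective homomorphism of the inseparability graphs.
\end{lemma}

\begin{proof}
Fix $v\in I$.
The index of the summand containing $\varphi(a)$ is nondecreasing in $a\in A_v$.
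It is constant on some $A_v\cap(-n-1,-n)$, since otherwise its minima on these sets would strictly decrease with $n$.
Let $U_v$ be the first such interval, and let $\eta(v)$ be the constant value.
Define $\theta_v\colon U_v\to\R$ by
\[\theta_v(x)=\sup\{\varphi(a):a\in A_v\cap U_v,\ a<x\}.\]
This function is nondecreasing and left-continuous, so it is determined by its values at rationals.
For $a\in A_v\cap U_v$ and $x>a$ we have $\theta_v(a)\leq\varphi(a)\leq\theta_v(x)$. Hence $\varphi(a)=\theta_v(a)$ whenever $\theta_v$ is continuous at $a$.

The pairs $(U_v,\theta_v)$ are coded by a well-orderable set of reals, so there are only countably many of them.
Let $\chi(v)$ be the index of $(U_v,\theta_v)$ in an enumeration.
Suppose that $v<w$ have the same pair $(U,\theta)$.

Take $a<a'<x$ in $A_w\cap U$.
If $\eta(v)=\eta(w)$, then $\theta_v(x)\leq\varphi(a)<\varphi(a')\leq\theta_w(x)$, a contradiction. So $\eta(v)\neq\eta(w)$.
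Suppose that $\eta(v)$ and $\eta(w)$ are not adjacent.
Then a Borel set $E$ separates $B_{\eta(v)}$ from $B_{\eta(w)}$.
After a correction at the countably many discontinuities of $\theta$, the set $\theta^{-1}[E]$ separates $A_v\cap U$ from $A_w\cap U$.
Its preimage under $j_U$ shows that $v$ and $w$ are not adjacent.
\end{proof}

\subsection{Shift graphs}\label{sec:shift}

For $k\geq2$, let $[\om_1]^k$ be the set of increasing $k$-tuples of countable ordinals. We well-order it by comparing the last coordinate at which two tuples differ, so each tuple has countably many predecessors.
The {\em shift graph} $\mathrm{Sh}_k$ of Erd\H{o}s-Hajnal \cite{EH68} joins $(\xi_0,\dots,\xi_{k-1})$ to $(\xi_1,\dots,\xi_k)$ whenever $\xi_0<\dots<\xi_k$.

\begin{obs}\label{obs:shift}~
\begin{enumerate}
\item If $n$ is odd and $2n<k$, then $\mathrm{Sh}_k$ has no closed walk of length $n$.
\item There is an odd $n_k$ such that every $\chi\colon[\om_1]^k\to\om$ is constant on some closed walk of length $n_k$ in $\mathrm{Sh}_k$.
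\end{enumerate}
\end{obs}

\begin{proof}
(1)
Follow the entry in position $n$ of the initial tuple.
It remains in the tuple for $n$ steps, and moves by one position at each step. As $n$ is odd, it does not end in position $n$.

(2)
By Ramsey's theorem, $\mathrm{Sh}_k$ restricted to $[\om]^k$ is not bipartite. Let $n_k$ be the length of an odd cycle in it.
By Observation \ref{obs:beth}, we can apply the Erd\H{o}s-Rado theorem $\beth_{k-1}^+\to(\om_1)^k_\om$ to $\chi$ inside $L[\chi]$.
This gives a homogeneous set of order type $\om$, which carries a copy of that cycle.
\end{proof}

\begin{lemma}\label{lem:realize}
There is a partial function $c_k$ from a Polish space onto $[\om_1]^k$ whose inseparability graph is $\mathrm{Sh}_k$, and such that $L(c_k)$ is coanalytic.
\end{lemma}

\begin{proof}
Fix disjoint coanalytic sets $C_0,C_1\subseteq2^\om$ which no Borel set separates \cite[Section 35.A]{Kec95}.
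Let $\mathrm{WO}\subseteq2^\om$ be the set of codes of countable ordinals, and let $|w|$ be the ordinal coded by $w$.
For $w_0,\dots,w_k\in\mathrm{WO}$ with $|w_0|<\dots<|w_k|$, put
\[
c_k(w_0,\dots,w_k,z)=
\begin{cases}
(|w_0|,\dots,|w_{k-1}|)&\mbox{ if }z\in C_0,\\
(|w_1|,\dots,|w_k|)&\mbox{ if }z\in C_1.
\end{cases}
\]
Elsewhere $c_k$ is undefined.
The relations $|w|<|w'|$ and $|w|=|w'|$ on $\mathrm{WO}$ are coanalytic, and hence so is $L(c_k)$.

If $s,t$ are adjacent in $\mathrm{Sh}_k$, then $C_0$ and $C_1$ are sections of the two level sets at the same $(w_0,\dots,w_k)$. So these level sets are inseparable.
Conversely, let $E_s$ be the set of all $(w_0,\dots,w_k,z)$ such that $(w_0,\dots,w_{k-1})$ or $(w_1,\dots,w_k)$ is a tuple of codes for $s$.
The codes of a fixed ordinal form a Borel set, so $E_s$ is a Borel superset of $\{c_k=s\}$.
Since $k\geq2$, the sets $E_s$ and $E_t$ are disjoint whenever $s,t$ are distinct and not adjacent in $\mathrm{Sh}_k$.
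\end{proof}

\begin{prop}\label{prop:coanalytic}
There is an infinite antichain of coanalytic linear orders.
\end{prop}

\begin{proof}
Let $k_0=2$ and $k_{i+1}>\max(k_i,2n_{k_i})$.
Put $L_i=L(c_{k_i})$, and let $M_i$ be $L_i$ followed by $i$ new points.
Suppose that $\varphi$ embeds $M_i$ into $M_j$.
Every point of $L_i$ has infinitely many successors, so $\varphi$ maps $L_i$ into $L_j$. Let $\chi,\eta$ be as in Lemma \ref{lem:rigid}.

If $i<j$, then by Observation \ref{obs:shift} (2), $\eta$ yields a closed walk of length $n_{k_i}$ in $\mathrm{Sh}_{k_j}$. This contradicts (1).
If $i>j$, then the first new point of $M_i$ is sent into $L_j$. So the range of $\eta$ is bounded, and hence countable.
This is impossible, because $v\mapsto(\chi(v),\eta(v))$ is injective on $[\om_1]^{k_i}$.
\end{proof}

\subsection{Uncountable sequences of reals}

In the remaining case, we adapt the classical construction of linear orders from stationary sets (cf.~Baumgartner \cite{Ba82}) so that it uses only $\DC$.
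For $S\subseteq\om_1$, let $E(S)\subseteq\om_1^\om$ consist of the strictly increasing sequences with supremum in $S$.

\begin{lemma}\label{lem:stationary}
If $S$ is stationary and $S\cap T=\emptyset$, then $E(S)\not\preceq E(T)$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is an embedding.
For finite increasing sequences $s,t$, let $[s]$ be the set of extensions of $s$ in $E(S)$, and let $J_t=\{x:\varphi(x)\mbox{ extends }t\}$.
Both sets are convex, and $[s]$ is infinite.
Call $(s,t)$ {\em good} if $[s]\subseteq J_t$.
We claim that for any $\beta<\om_1$, every good pair $(s,t)$ extends to a good pair in which both sequences have an entry above $\beta$.

Let $\xi$ exceed $\beta$ and the entries of $s$.
Choose $s'$ and points $x_0<x_1<[s']<x_2<x_3$ inside $[s\fr\xi]$.
Take $n\geq|t|$ with $\varphi(x_0)\upto n\neq\varphi(x_1)\upto n$ and $\varphi(x_2)\upto n\neq\varphi(x_3)\upto n$.
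The map $x\mapsto\varphi(x)\upto n$ is nondecreasing into a well-order, and $[s']$ includes sets $[s_0]>[s_1]>\cdots$.
So this map has a constant value $t'$ on some $[s_i]$.
Then $(s_i,t')$ is a good extension of $(s,t)$. The convex set $J_{t'}$ omits $x_0$ and $x_3$, so $\emptyset\neq J_{t'}\subseteq[s\fr\xi]$.
Thus $t'$ determines $\xi$. As there are uncountably many $\xi$, some such $t'$ has an entry above $\beta$.
This proves the claim.

Pairs of finite sequences of ordinals are well-orderable, so the claim is witnessed by a function.
Let $\delta\in S$ be a limit ordinal closed under this function.
Starting from the empty pair, build an increasing sequence of good pairs whose unions $x$ and $y$ both have supremum $\delta$.
Then $x\in E(S)$ and $\varphi(x)=y\notin E(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antichain}]
By Proposition \ref{prop:coanalytic}, we may assume that there are distinct $r_\xi\in2^\om$ for $\xi<\om_1$.
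By $\DC$, the club filter is countably complete. So for each stationary $S$ there is $n$ such that both sets $\{\xi\in S:r_\xi(n)=i\}$, $i<2$, are stationary.
Hence there are pairwise disjoint stationary sets $S_0,S_1,\dots$.
The orders $E(S_n)$ form an antichain by Lemma \ref{lem:stationary}, and their fields inject into $(2^\om)^\om$.
\end{proof}

\section{Lipschitz degrees of dense sums}\label{sec:lip}

We now assume $\ADR$, and fix a bqo $Q$.
A {\em chain} is a $Q$-labeled order of countable dimension. The empty chain is denoted by $\bot$.
An expression $L=\sum_{j\in J}L_j$ denotes a partition of a chain $L$ into convex sets. For $K\subseteq J$ we put $L_K=\bigcup_{j\in K}L_j$.

\subsection{Two long games}

\begin{obs}\label{obs:codes}
Let $I$ have countable dimension.
Every subset of $I$ has countable cofinal and coinitial subsets.
The set of convex subsets of $I$ injects into $\R$.
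Every partition of $I$ into nonempty convex sets, with its natural order, has countable dimension.
\end{obs}

\begin{proof}
Assume $I\subseteq2^\alpha$, which is a complete order.
Let $A\subseteq I$ be nonempty with $s=\sup A\notin A$.
There is no last coordinate at which a point of $A$ first differs from $s$. Choosing one point for each such coordinate gives a cofinal subset. Coinitial subsets are obtained symmetrically.
A convex set is determined by its infimum and supremum in $2^\alpha$, and by whether it contains them.
Hence, by uniformization, a convex partition has a transversal.
\end{proof}

Thus convex sets, and countable sequences of them, may be used as moves in games on reals.
Our first game replaces an appeal to choice.

\begin{lemma}\label{lem:glue}
Let $L=\sum_{i\in I}L_i$ have nonempty summands. Let $(C_i)_{i\in I}$ be convex subsets of a chain $M$ such that $L_i\preceq C_i$, and $C_i<C_j$ for $i<j$. Then $L\preceq M$.
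\end{lemma}

\begin{proof}
Assume $L\subseteq2^\alpha$.
Player I first plays $i\in I$, and we put $K_0=C_i$.
In round $\xi<\alpha$, Player II splits $K_\xi$ into an initial and a final segment. Player I plays a bit $x(\xi)$, and $K_{\xi+1}$ is the initial segment if $x(\xi)=0$ and the final one otherwise.
At limits we take intersections.
In the end, if $x\in L_i$, then II has to name $y\in K_\alpha$ with $\ell(x)\leq\ell(y)$. If $x\notin L_i$, then II wins.

Given a strategy for I with first move $i$, fix an embedding $\varphi\colon L_i\to C_i$.
Player II can keep $\varphi(a)\in K_\xi$ for all $a\in L_i$ extending $x\upto\xi$, and thereby defeats that strategy.
Hence II has a winning strategy, and the induced map $x\mapsto y$ embeds $L$ into $M$.
\end{proof}

Let $J$ have countable dimension, and let $\lambda<\om_1$.
The game $G(J,\lambda)$ starts with $K_0=J$.
In round $\xi<\lambda$, Player II offers convex subsets $(K^q)_{q\in\Q}$ of $K_\xi$, possibly empty, with $K^q<K^r$ for $q<r$.
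Player I selects $q_\xi\in\Q$, and $K_{\xi+1}=K^{q_\xi}$.
At limits we take intersections.
We call $K_\xi$ the {\em current set} after $\xi$ rounds. Payoffs will be specified later.

\begin{lemma}\label{lem:cut}
Let $\sigma$ be a strategy for I in $G(J,\lambda)$.
There are increasingly fine convex partitions $(R_\xi)_{\xi\leq\lambda}$ of $J$ with $\dim R_\xi\leq\xi$, and positions $p_\xi(C)$ for the nontrivial $C\in R_\xi$, such that:
\begin{enumerate}
\item $p_\xi(C)$ consists of $\xi$ rounds following $\sigma$, and its current set includes $C$.
\item If $\xi\leq\zeta$ and $C'\subseteq C$, then $p_\zeta(C')$ extends $p_\xi(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a position of fewer than $\lambda$ rounds following $\sigma$, with current set $K$.
Call a convex subset of $K$ {\em small} if it is trivial, or is included in a set which $\sigma$ selects from some offer at $p$.
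For $a,b\in K$, let $a\sim b$ if the closed interval between them is a countable union of small sets.
This is an equivalence relation with convex classes. By Observation \ref{obs:codes}, each class is a countable union of small sets. In particular, no two classes are adjacent.

If there were more than one class, the quotient would be dense.
Then II could offer intervals $[a_q,b_q]$ with $a_q\not\sim b_q$ for all $q\in\Q$, yet the one selected by $\sigma$ is small.
So $K$ is a countable union of small sets.
A convex set minus finitely many convex sets is a finite disjoint union of convex sets. Hence $K$ has a countable partition into small sets.
By uniformization, choose for every $p$ such a partition, an embedding of it into $\Q$, and for each nontrivial cell a one-round extension of $p$ following $\sigma$ whose current set includes that cell.

We define a nondecreasing map $d\colon J\to\Q^\lambda$ coordinate by coordinate, letting $R_\xi$ consist of the fibers of $j\mapsto d(j)\upto\xi$.
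If $j$ lies in a nontrivial $C\in R_\xi$, let $d(j)(\xi)$ be the rational attached to the cell containing $j$ in the partition chosen for $p_\xi(C)$. The chosen extensions provide $p_{\xi+1}$.
Otherwise put $d(j)(\xi)=0$.
At a limit stage, a nontrivial cell is included in nontrivial cells at all earlier stages, and we take the union of their positions.
\end{proof}

\subsection{Schemes}

A dense order $J$ of countable dimension is {\em pure} if all its nontrivial convex subsets have the same dimension.

\begin{obs}\label{obs:pure}
If $J$ is pure and $\beta,\delta<\dim J$, then $\beta+\delta<\dim J$. In particular, $\dim J$ is $1$ or a limit ordinal.
\end{obs}

\begin{proof}
Otherwise $J$ embeds into $\Q^\beta\times\Q^\delta$. The fibers over $\Q^\beta$ are convex of dimension at most $\delta$, hence trivial. So $\dim J\leq\beta$, a contradiction.
\end{proof}

\begin{definition}
Let $J$ be pure with $\dim J=\gamma>1$.
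A {\em scheme} on $J$ is a sequence $P=(P_n)_{n<\om}$ of increasingly fine convex partitions of $J$ such that $P_0=\{J\}$, $\dim P_n<\gamma$, and any two points are separated by some $P_n$.
Let $[P]$ be the set of sequences $x=(x_n)_{n<\om}$ of nontrivial cells $x_n\in P_n$ with $x_{n+1}\subseteq x_n$.
For a sum $L=\sum_{j\in J}L_j$ with nonempty summands, define $\A_P$ on $[P]$ by
\[
\A_P(x)=
\begin{cases}
L_j&\mbox{ if }\bigcap_nx_n=\{j\},\\
\bot&\mbox{ if }\bigcap_nx_n=\emptyset.
\end{cases}
\]
\end{definition}

Schemes exist: embed $J$ into $\Q^\gamma$, and cut along a sequence cofinal in $\gamma$.
A nontrivial cell of $P_n$ has dimension $\gamma$, so it includes a nontrivial cell of $P_{n+1}$. Hence every nontrivial cell occurs in a member of $[P]$.
A scheme restricts to a scheme on any nontrivial convex subset.
The levelwise common refinement of schemes $P,P'$ is a scheme, by Observation \ref{obs:pure}, since its $n$-th partition embeds into $P_n\times P'_n$.

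A map $\theta\colon[P]\to[P']$ is {\em Lipschitz} if $\theta(x)_n$ depends only on $x_n$.
For chain-valued functions $\A$ on $[P]$ and $\B$ on $[P']$, write $\A\lip\B$ if there is a Lipschitz $\theta$ with $\A(x)\preceq\B(\theta(x))$ for all $x$.
Suppose that $P'$ is a scheme on a convex subset of $J$ which {\em refines} $P$, in the sense that each cell of $P'_n$ is included in a cell of $P_n$.
Passing to the larger cells shows that
\begin{equation}\label{eq:refine}
\A_{P'}\lip\A_P.
\end{equation}

\begin{lemma}[cf.~\cite{EMS87}]\label{lem:EMS}
Let $X\mapsto\A_X$ be a simple array of such functions which is bad for $\lip$.
Then there are points $x^X$ such that $X\mapsto\A_X(x^X)$ is bad for $\preceq$.
\end{lemma}

\begin{proof}
Let I and II alternately play cells $x_1,y_1,x_2,y_2,\dots$, forming points $x$ and $y$ in the domains of $\A_X$ and $\A_{X^+}$. Player II wins if $\A_X(x)\preceq\A_{X^+}(y)$.
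A winning strategy for II would be a Lipschitz reduction, so I has one.
There are only countably many of these games, so we can fix a winning strategy for I in each.
By recursion on $n$, simultaneously for all $X$, let $x^X_{n+1}$ be the reply to $x^{X^+}_1,\dots,x^{X^+}_n$ in the game for $X$.
\end{proof}

\subsection{Shuffles}

\begin{definition}
A sum $L=\sum_{j\in J}L_j$ with nonempty summands is a {\em shuffle} if the following hold.
\begin{enumerate}
\item[(S1)] $J$ is pure, and $\{L_j:j\in J\}$ is a bqo.
\item[(S2)] For each $i\in J$, every nontrivial convex subset of $J$ contains some $j$ with $L_i\preceq L_j$.
\item[(S3)] If $\dim J>1$, there is a scheme $P$ on $J$ such that $\A_P\lip\A_{P'}$ for every scheme $P'$ on every nontrivial convex subset of $J$. We call $P$ a {\em least scheme}.
\end{enumerate}
\end{definition}

By (\ref{eq:refine}), the restriction of a shuffle to a nontrivial convex subset of $J$ is again a shuffle.

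\begin{lemma}\label{lem:exists}
Let $L=\sum_{j\in J}L_j$, where $J$ is dense and the summands are nonempty and form a bqo.
Then $\sum_{j\in K}L_j$ is a shuffle for some nontrivial convex $K\subseteq J$.
\end{lemma}

\begin{proof}
Choose a nontrivial convex set $K$ for which the downward closure of $\{L_j:j\in K\}$ in $\{L_j:j\in J\}$ is minimal. Then shrink $K$ to minimize its dimension.
Now (S1) and (S2) hold on all nontrivial convex subsets of $K$, and we are done if $\dim K=1$.

Otherwise, consider the functions $\A_P$ for all schemes $P$ on nontrivial convex subsets of $K$.
By Lemmas \ref{lem:EMS} and \ref{lem:simple}, they form a bqo under $\lip$.
Take a minimal one, where $P$ is a scheme on $K'$, say.
Let $P'$ be a scheme on a nontrivial convex subset of $K'$, and let $P''$ be the common refinement of $P$ and $P'$ on that subset.
By (\ref{eq:refine}) and minimality, $\A_P\equiv\A_{P''}\lip\A_{P'}$.
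So (S3) holds on $K'$.
\end{proof}

The next lemma is the main step. It turns a Lipschitz reduction, which need not be injective or monotone, into an order embedding.

\begin{lemma}\label{lem:compare}
Let $L=\sum_{i\in I}L_i$ and $M=\sum_{j\in J}M_j$ be shuffles such that every $L_i$ embeds into some $M_j$.
Then $L\preceq M$ in each of the following cases.
\begin{enumerate}
\item $\dim I=1$.
\item $\dim I<\dim J$.
\item $\dim I=\dim J>1$, and $\A_P\lip\B_{P^*}$ for least schemes $P$ on $I$ and $P^*$ on $J$. Here $\A$ refers to $L$, and $\B$ to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:glue}, it suffices to find an increasing family of convex sets $K(i)\subseteq J$, $i\in I$, with $L_i\preceq M_{K(i)}$.
By (S2), the last condition holds whenever $K(i)$ is nontrivial.

(1)
As $I$ is countable and $J$ is dense, we can take nontrivial intervals.

(2)
Let $e$ embed $I$ into $\Q^\beta$, where $\beta<\dim J$.
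Declare that II wins $G(J,\beta)$ if $K_\beta$ is nontrivial.
If I had a winning strategy, the partition $R_\beta$ of Lemma \ref{lem:cut} would consist of singletons, so $\dim J\leq\beta$.
Hence II has a winning strategy. Let $K(i)$ be the final set when I selects the sequence $e(i)$ against it.

(3)
Let $\gamma=\dim I$. Fix embeddings $e_n\colon P_{n+1}\to\Q^{\beta_n}$ with $0<\beta_n<\gamma$.
Put $\lambda_n=\beta_0+\dots+\beta_{n-1}$ and $\lambda=\sup_n\lambda_n$. By Observation \ref{obs:pure}, $\lambda_n<\gamma$.
For $C\in P_n$, let
\[e(C)=e_0(C_1)\fr\cdots\fr e_{n-1}(C_n)\in\Q^{\lambda_n},\]
where $C_m$ is the cell of $P_m$ including $C$.
This map is strictly increasing on each $P_n$.
By taking unions we define $e(x)\in\Q^\lambda$ for $x\in[P]$.
Declare that II wins $G(J,\lambda)$ if
\begin{enumerate}
\item[(a)] $K_\xi$ is nontrivial for every $\xi<\lambda$, and
\item[(b)] if $(q_\xi)_{\xi<\lambda}=e(x)$ for some $x\in[P]$, then $\A_P(x)\preceq M_{K_\lambda}$.
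\end{enumerate}

Suppose that II has a winning strategy, and let $i\in I$.
If all cells containing $i$ are nontrivial, they form some $x\in[P]$. Let $K(i)$ be the final set when I selects $e(x)$. Then $L_i\preceq M_{K(i)}$ by (b).
Otherwise, take the least $n$ with $\{i\}\in P_n$. Let $K(i)$ be the current set after I has selected $e(\{i\})\in\Q^{\lambda_n}$. It is nontrivial by (a).
For $i<i'$, the two selected sequences differ on their common domain, and the one for $i$ is smaller at the first difference.
Hence $K(i)<K(i')$, as required.

It remains to refute the existence of a winning strategy $\sigma$ for I.
Apply Lemma \ref{lem:cut} to $\sigma$, and let $P'_n$ be the common refinement of $R_{\lambda_n}$ and $P^*_n$.
Then $P'$ is a scheme on $J$.
Given $y\in[P']$, consider the positions attached to the cells of $R_{\lambda_n}$ including $y_n$.
Their union is a play following $\sigma$ in which $K_{\lambda_n}\supseteq y_n$ for all $n$.
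So (a) holds, and (b) must fail for a unique $x\in[P]$, which we call $h(y)$.
Since $K_\lambda\supseteq\bigcap_ny_n$, we obtain
\begin{equation}\label{eq:h}
\A_P(h(y))\not\preceq\B_{P'}(y)\qquad\mbox{for all }y\in[P'].
\end{equation}
The map $h$ is Lipschitz, because $y_n$ determines the first $\lambda_n$ rounds.

Take a nontrivial $C\in P'_1$. The partitions $P''_n=\{D\in P'_{n+1}:D\subseteq C\}$ form a scheme on $C$.
As $P^*$ is least, $\A_P\lip\B_{P^*}\lip\B_{P''}$.
Prefix the cell $J$ to the values of such a reduction. This gives $\theta\colon[P]\to[P']$ such that $\theta(x)_{n+1}$ depends only on $x_n$, and
\[\A_P(x)\preceq\B_{P'}(\theta(x))\qquad\mbox{for all }x\in[P].\]
Thus $h\circ\theta$ is a contraction of $[P]$ with its usual complete ultrametric, and it has a fixed point $x$.
Then $y=\theta(x)$ contradicts (\ref{eq:h}).
\end{proof}

\section{The better-quasi-ordering of chains}\label{sec:tame}

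\subsection{Basic sums}

A sum indexed by $\om$ or by its reverse $\om^*$ is {\em recurrent} if each summand embeds into infinitely many summands.
If the summands form a wqo, then the downward closures of the tails stabilize, so some tail is recurrent.
A {\em basic sum} is a binary sum $L_0+L_1$ (empty summands allowed), a recurrent $\om$-sum, a recurrent $\om^*$-sum, or a shuffle.

\begin{lemma}\label{lem:descent}
Let $X\mapsto L^X$ be a bad simple array of basic sums.
Then there is a bad simple array on a subcube whose value at each $X$ is a summand of $L^X$.
\end{lemma}

\begin{proof}
Fix a presentation of each of the countably many values.
By the Ramsey property, we may assume that all of them are of the same kind.
For binary sums, each $X$ has some $i<2$ with $L^X_i\not\preceq L^{X^+}_i$, and the same $i$ works on a subcube.

Consider the other kinds.
Suppose that, on a subcube, each $L^X$ has a summand which embeds into no summand of $L^{X^+}$.
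Choosing one for each of the countably many pairs $(L^X,L^{X^+})$ gives the required array.
Otherwise, we may assume that every summand of $L^X$ embeds into a summand of $L^{X^+}$, for all $X$.
For recurrent sums this implies $L^X\preceq L^{X^+}$, so we are dealing with shuffles.

Let $\gamma_X$ be the dimension of the index order of $L^X$.
By the Ramsey property and well-foundedness, we may assume $\gamma_X\leq\gamma_{X^+}$ for all $X$.
By Lemma \ref{lem:compare}, $\gamma_X=\gamma_{X^+}>1$, and the functions $\A_X$ given by fixed least schemes form a bad simple array for $\lip$.
Lemma \ref{lem:EMS} gives a bad array $X\mapsto\A_X(x^X)$.
A bad array never takes the value $\bot$, so its value at $X$ is a summand of $L^X$.
By (S1) and Lemma \ref{lem:simple}, it can be made simple on a subcube.
\end{proof}

\subsection{Tame chains}

\begin{definition}
A chain is {\em tame} if its convex subsets form a bqo. Let $\T$ be the class of tame chains.
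Write $C\lhd L$ if $C$ is a convex subset of $L$ and $L\not\preceq C$.
\end{definition}

Convex subsets of tame chains are tame, and $\lhd$ is transitive and well-founded on $\T$.

\begin{lemma}\label{lem:decompose}
Every nontrivial tame chain $L$ is equivalent to a basic sum all of whose summands are $\lhd L$.
\end{lemma}

\begin{proof}
First assume $L+L\preceq L$.
Let $a\sim b$ if $L$ does not embed into the closed interval between $a$ and $b$.
If $L+L$ embeds into $C_0+C_1$, then $L$ embeds into $C_0$ or $C_1$. So $\sim$ is an equivalence relation with convex classes.
If $L$ embeds into a convex set, then so does $L+L+L$, and the middle copy lies between two points of that set.
Hence every class is $\lhd L$, and there is more than one class.
If $a<b$ are inequivalent, then a point in the middle one of three consecutive copies of $L$ in $[a,b]$ is equivalent to neither. So the quotient is dense.
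By Lemma \ref{lem:exists}, some nontrivial convex set of classes forms a shuffle. It contains inequivalent points, so it is equivalent to $L$.

Now assume $L+L\not\preceq L$.
We may suppose that whenever $L$ embeds into a convex subset $C_0+C_1$, it embeds into $C_0$ or $C_1$. Otherwise we already have a suitable binary sum.
Put
\[A=\{a:L\not\preceq(-\infty,a]\},\qquad B=\{a:L\not\preceq[a,\infty)\}.\]
These are an initial and a final segment, and at most one point lies outside $A\cup B$.
Hence $L$ embeds into $A$ or $B$, say $A$.
Then $A$ has no greatest point, so $A=\sum_{n<\om}A_n$ with $A_0+\dots+A_n\lhd L$ for all $n$.
Every tail of this sum is equivalent to $L$, and some tail is recurrent by tameness.
\end{proof}

\begin{prop}\label{prop:tame}
$\T$ is a bqo.
\end{prop}

\begin{proof}
Otherwise, take a bad simple array in $\T$. Apply Lemma \ref{lem:mba} to the set of convex subsets of its values, and let $F$ be the resulting array.
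As $Q$ is a bqo, the values of $F$ are nontrivial on a subcube.
Lemmas \ref{lem:decompose} and \ref{lem:descent} give a bad simple array $G$ on a subcube with $G(X)\lhd F(X)$ for all $X$. This contradicts the choice of $F$.
\end{proof}

\begin{lemma}\label{lem:closure}
If a chain is a finite sum, an $\om$-sum, an $\om^*$-sum, or a shuffle of tame chains, then it is tame.
\end{lemma}

\begin{proof}
Let $\T_0=\T$, and let $\T_{n+1}$ be the class of basic sums of members of $\T_n$.
These classes increase, since $\bot\in\T$. They are bqos by Proposition \ref{prop:tame} and Lemma \ref{lem:descent}.

Convex subsets of a binary sum of tame chains lie in $\T_1$. This settles finite sums.
A convex subset of an $\om$-sum of tame chains is a finite sum of tame chains, possibly followed by a recurrent tail. So it lies in $\T_2$. The case of $\om^*$ is symmetric.
A convex subset of a shuffle $L=\sum_{j\in J}L_j$ has the form $C_0+L_K+C_1$, where $C_0,C_1$ are convex subsets of summands, and $K\subseteq J$ is convex and either empty or nontrivial.
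So it lies in $\T_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bqo}]
By Proposition \ref{prop:tame}, it suffices to show that every chain $L$ is tame.
Let $a\sim b$ if the closed interval between $a$ and $b$ is tame.
By Lemma \ref{lem:closure} and Observation \ref{obs:codes}, this is an equivalence relation, its classes are convex and tame, and no two classes are adjacent.

Suppose that there is more than one class. Then the quotient is dense, and the classes form a bqo by Proposition \ref{prop:tame}.
By Lemma \ref{lem:exists}, some nontrivial convex set of classes forms a shuffle.
This shuffle is tame by Lemma \ref{lem:closure}, although it contains inequivalent points.
So there is at most one class, and $L$ is tame.
\end{proof}

\section{The necessity of real determinacy}\label{sec:LR}

In this section we assume $\AD$ and $V=L(S,\R)$, where $S$ is a set of ordinals.
Thus every set is ordinal definable from $S$ and a real.
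For $x\in\R$, let $H_x$ be the inner model of $\ZFC$ consisting of the sets hereditarily ordinal definable from $S$ and $x$. Put $\R_x=\R\cap H_x$.
We construct a counterexample inside each suitable $H_x$, and then sum these over $x$.

\subsection{The local models}

Let $D$ be the set of $x$ such that $H_x\models\CH$.
The following is a version of Steel's argument that $\CH$ holds on a cone (see \cite{KW10}).

\begin{lemma}\label{lem:CH}
$D$ is cofinal in the Turing degrees.
\end{lemma}

\begin{proof}
Fix $z$, and put $W=H_z$.
In $W$, let $\mathbb{P}$ be the collapse of the continuum to $\om_1$ by countable conditions, followed by almost disjoint coding of the generic by a real.
For every $W$-generic $G$, this real $g$ satisfies $W[G]=W[g]\models\CH$.
By Observation \ref{obs:beth}, $\mathcal{P}(\mathbb{P})\cap W$ is countable, so the $W$-generic filters form a nonempty Polish space.

Fix a formula and ordinal parameters, and let $r(G)\subseteq\om$ be the set they define from $S$ and $z\oplus g$.
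The set
\[\{(p,n):n\in r(G)\mbox{ for comeager many }G\mbox{ containing }p\}\]
is ordinal definable from $S$ and $z$, so it lies in $W$.
By the Baire property, $r(G)\in W[G]$ for comeager many $G$.
By Fact \ref{fact:AD}, some $G$ works for all formulas and ordinals at once.
Then $W[G]\subseteq H_{z\oplus g}$, and these models have the same reals. Hence $z\oplus g\in D$.
\end{proof}

\begin{fact}[Groszek-Slaman \cite{GS98}]\label{fact:GS}
Let $M\subseteq N$ be inner models of $\ZFC$ with different reals.
Suppose that every subset of $\R\cap M$ which is countable in $N$ is included in a set which is countable in $M$.
Then, in $N$, every nonempty perfect set of reals has an element outside $M$.
\end{fact}

\subsection{Spanning sets}

We identify reals with their rational cuts.
A set $A\subseteq\R$ is {\em $k$-spanning} if there is a real $z$ such that every real is arithmetical in $z$ together with at most $k$ elements of $A$.

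\begin{lemma}\label{lem:span}
$\ZFC+\CH$ proves that for each $k\geq1$ there is a $(k+1)$-spanning set which is not $k$-spanning.
\end{lemma}

\begin{proof}
Enumerate the reals as $(r_\xi)_{\xi<\om_1}$.
We add finitely many points at each stage $\xi$, and choose a real $w_\xi$. We maintain that $w_\zeta$ is not arithmetical in $r_\zeta$ together with at most $k$ of the points added so far.

At stage $\xi$, choose $w_\xi$ not arithmetical in $r_\xi$ together with finitely many earlier points.
Then add $a_0,\dots,a_k$ with $a_0+\dots+a_k=r_\xi$, as follows.
Any $k$ coordinates map this hyperplane homeomorphically onto $\R^k$.
By the definability of Cohen forcing, if $w$ is not arithmetical in $u$, then $w$ is not arithmetical in $(u,a)$ for comeager many $a\in\R^k$.
There are only countably many conditions to maintain, so comeager many points of the hyperplane will do.
The set of all added points is as required.
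\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
For $x\in D$ and $k\geq1$, let $A^k_x$ be the least set, in the canonical well-order defined from $S$ and $x$, which satisfies Lemma \ref{lem:span} in $H_x$.
Define $L_k\subseteq\R^3$ by
\[L_k=\{(x,p,0):x\in D,\ p\in\R_x\}\cup\{(x,p,1):x\in D,\ p\in A^k_x\}.\]
We show that $L_k\not\preceq L_l$ whenever $k<l$.

Suppose that $\varphi$ is an embedding, ordinal definable from $S$ and $z$.
A {\em fiber} is the set of points with a given first coordinate.
All but countably many fibers are mapped into a single fiber, since the others give rise to pairwise disjoint open intervals of first coordinates.
By Lemma \ref{lem:CH}, there is $x\in D$ computing $z$ whose fiber is mapped into the fiber of some $y\in D$.
Then $y\in H_x$. So $H_y\subseteq H_x$, and the restriction of $\varphi$ to the fiber of $x$ belongs to $H_x$.

Let $f(p)$ be the second coordinate of $\varphi(x,p,0)$.
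At most two points of a fiber share their second coordinate, so $f\colon\R_x\to\R_y$ is strictly increasing.
Hence, in $H_x$, the set $\R_y$ includes a nonempty perfect set.
As $H_y\models\CH$, the two models have the same $\om_1$, and the covering hypothesis of Fact \ref{fact:GS} holds.
Therefore $\R_x=\R_y$. In particular $x\in H_y$, so $H_x=H_y$.

We now argue in this model.
If $p\in A^k_x$ and $f$ is continuous at $p$, then $\varphi(x,p,1)$ also has second coordinate $f(p)$, so $f(p)\in A^l_y$.
Moreover, $p$ is arithmetical in $f(p)$ and $f\upto\Q$, since $q<p$ if and only if $f(q)<f(p)$.
Let $u$ be a real coding $f\upto\Q$ and the countably many discontinuities of $f$.
Every element of $A^k_x$ is arithmetical in $u$ together with at most one element of $A^l_y$.
Since $A^k_x$ is $(k+1)$-spanning, so is $A^l_y$.
But $k+1\leq l$, and $A^l_y$ is not $l$-spanning, a contradiction.
\end{proof}

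\end{document}
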